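# Optimal weak convergence rates for singular stochastic Volterra integral equations with nonsmooth coefficients

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine weak convergence rates for stochastic Volterra integral equations (SVIEs) whose kernel has a singularity of type $t^{H-1/2}$, $0<H<1/2$. The coefficients are bounded and only $r$-Hölder continuous, $0<r\le1$, and the noise is uniformly elliptic. We prove a fundamental weak convergence theorem: every approximation whose kernel satisfies a deterministic consistency condition has weak order $(r+\gamma)H$ for $\gamma$-Hölder test functions, $0<\gamma\le r$, up to a possible logarithm when $r=\gamma=1$. It applies to Euler-type methods and to multifactor approximations. For the fractional kernel, the former have order $rH$ in total variation. For Lipschitz coefficients, we show that the kernel-integrated Euler method has order $2H-\varepsilon$ for all Lipschitz functionals of the whole path, essentially twice its strong order. Matching lower bounds show that no consistent choice of Euler weights improves any of these exponents.

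## 1. Introduction

Stochastic Volterra integral equations (SVIEs) with singular kernels underlie models of rough volatility and of anomalous diffusion. We consider

$$X_t=X_0+\int_0^tK(t-s)\mu(X_s)\,ds+\int_0^tK(t-s)\sigma(X_s)\,dW_s,\qquad t\in[0,T].\tag{1.1}$$

Here $X_0\in\mathbb R^d$, $\mu:\mathbb R^d\to\mathbb R^m$, $\sigma:\mathbb R^d\to\mathbb R^{m\times m}$, the kernel $K$ takes values in $\mathbb R^{d\times m}$, and $W$ is an $m$-dimensional Brownian motion. The main example is the fractional kernel $K(t)=t^{H-1/2}I$ with $H\in(0,1/2)$.

Applications call for expectations of terminal and path-dependent payoffs. For Lipschitz coefficients, Euler methods have strong order $H$ [24], and this order is exact [15]. Since $H$ is small in practice, it matters whether expectations converge faster. For regular kernels, Bras and Fukasawa [9] obtained weak order one, and Dai, Yin and Jin [11] proved a fundamental weak convergence theorem for $C^4$ data. For singular kernels, most results concern models with Gaussian volatility factors [4, 8, 14, 16]. The closest result for state-dependent noise is due to Jin and Dai [18], who proved weak order $2H$ for an Euler method with $C^2$ coefficients and a $C^2$ function of the solution at one time.

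These results do not cover merely Lipschitz coefficients, payoffs with kinks or jumps, or general path-dependent payoffs. For $r$-Hölder noise coefficients, even the general uniqueness theorems [17, 22] require $r>1/(1+2H)$. In the Markovian case $H=1/2$, the classical weak rate for Hölder coefficients is $r/2=rH$ [19, 21]. In that case, Alfonsi, Jourdain and Kohatsu-Higa [3] obtained order $2/3-\varepsilon$ for Lipschitz path functionals of smooth scalar equations, using diffusion bridges.

The present work treats nonsmooth data and singular kernels together. Our fundamental theorem (Theorem 2.7) gives weak order $(r+\gamma)H$ for all $0<\gamma\le r\le1$ and all $H\in(0,1/2)$. Its proof uses the forward-curve lifting of [9, 11, 25]. The key observation is that, up to a small error, the lifted value function depends on a short piece of the driving path only through finitely many moments. This permits a dyadic Schauder argument in the style of [26]. We combine it with a multiscale version of the freezing technique of Fournier and Printems [13]. There are two applications.

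1. **Euler-type methods.** The Euler–Maruyama, averaged, kernel-integrated and hybrid methods have weak order $(r+\gamma)H$, and order $rH$ in total variation for the fractional kernel (Theorem 3.2). For Lipschitz coefficients, the kernel-integrated method has order $2H-\varepsilon$ in the Wasserstein distance on path space (Theorem 3.5). The proof of this last result uses no bridges. It moves the error made on one time block into the noise of the next, along a divergence-free vector field on Wiener space. The general idea of improving a scheme by recoupling its noise appears in [10, 12].

2. **Multifactor approximation.** Markovian approximations with $n$ factors have weak error $O(e^{-c\sqrt n})$ for every $r>0$ (Theorem 4.1).

Theorem 5.2 shows that the exponents in item 1 are optimal over the coefficient class. Unlike [11, 18], we need ellipticity, bounded coefficients and a common kernel for drift and noise.

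Section 2 proves the fundamental theorem. Sections 3 and 4 contain the applications, and Section 5 contains the lower bounds. Three auxiliary lemmas are proved in Appendix A.

## 2. Preliminaries and fundamental weak convergence theorem

We write $|\cdot|$ for the Euclidean or Frobenius norm, $\|\cdot\|_p$ for the $L^p(\Omega)$ norm, $\mathbb E_s=\mathbb E[\,\cdot\,|\mathcal F_s]$, and $[f]_\gamma$ for the global $\gamma$-Hölder seminorm. Let $h=T/N$ with $N\ge4$, $t_n=nh$, $\underline t=\lfloor t/h\rfloor h$ and $L_h=\log(T/h)$. Constants $c,C>0$ depend only on $T,d,m$, the exponents involved and the constants in the assumptions. Throughout,

$$0<\gamma\le r\le1,\qquad \alpha=rH,\qquad \nu=\gamma H.$$

### 2.1. Stochastic Volterra integral equations

**Assumption 2.1** (Coefficients). The functions $\mu$ and $\sigma$ are bounded and $r$-Hölder continuous, and $a:=\sigma\sigma^\top\ge\lambda_0I$ for some $\lambda_0>0$.

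**Assumption 2.2** (Kernel). For some $H\in(0,1/2)$, the following hold.

(i) $K$ is smooth on $(0,2T]$, and
$$|K^{(n)}(t)|\le C_nt^{H-1/2-n},\qquad n\ge0.\tag{2.1}$$

(ii) The matrix $G(\tau)=\int_0^\tau KK^\top dt$ is invertible for $\tau>0$. With $\Lambda_\tau=G(\tau)^{-1/2}$, for $t,\tau\in(0,T]$,
$$|\Lambda_\tau K(t)|+t|\Lambda_\tau K'(t)|\le Ck_\tau(t),\qquad k_\tau(t):=\tau^{-1/2}\max(1,\tau/t)^{1/2-H}.\tag{2.2}$$

The kernels $e^{-\lambda t}t^{H-1/2}I$ satisfy Assumption 2.2. So does $K(t)=\sum_it^{H_i-1/2}M_i$, for finitely many distinct $H_i\in[H,1/2]$ and matrices $M_i$ whose columns together span $\mathbb R^d$. Indeed, $\xi^\top G(\tau)\xi$ is then comparable to $\sum_i\tau^{2H_i}|M_i^\top\xi|^2$. This includes systems made of a log-price and a rough volatility factor.

Equation (1.1) has a weak solution [1], and $X$ denotes any such solution. By an *Itô process* we mean $dZ_s=\mu_s\,ds+\sigma_s\,dW_s$ with bounded progressively measurable coefficients. Put $a_s=\sigma_s\sigma_s^\top$, $A_s=(\mu_s,\frac12a_s)$ and $A(x)=(\mu(x),\frac12a(x))$. By (2.1) and the Burkholder–Davis–Gundy (BDG) inequality,

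$$Y_t:=X_0+\int_0^tK(t-s)\,dZ_s\quad\text{satisfies}\quad\|Y_t-Y_s\|_p\le C|t-s|^H.\tag{2.3}$$

Call the data *regular* if $K$ is smooth on $[0,T]$ and $\mu,\sigma,f$ have bounded derivatives of all positive orders. In that case set $K(t)=K(0)$ for $t<0$. For $\varphi\in C([0,T];\mathbb R^d)$, let $X^{t,\varphi}$ solve (1.1) with $X_0$ replaced by the curve $\varphi$ and the integrals started at $t$. Define

$$u(t,\varphi)=\mathbb Ef(X_T^{t,\varphi}),\qquad Q(t,\varphi)=(\nabla_x,\nabla_x^2)\,u\big(t,\varphi+K(\cdot-t)x\big)\big|_{x=0}.$$

For a bounded measurable path $z:[s,t]\to\mathbb R^m$, put

$$I_{s,t}z(v)=K(v-t)z_t+\int_s^tK'(v-w)z_w\,dw.$$

By (2.1),

$$|I_{s,t}z(v)|\le C\|z\|_\infty(v-t)^{H-1/2},\qquad v>t.\tag{2.4}$$

If $Z$ is an Itô process with $Z_s=0$, then $I_{s,t}Z=\int_s^tK(\cdot-w)\,dZ_w$. With $\varphi^w=\varphi+I_{s,w}Z$, Lemma A.1 gives

$$\mathbb Eu(t,\varphi^t)-u(s,\varphi)=\mathbb E\int_s^t\big\langle Q(w,\varphi^w),\,A_w-A(\varphi^w(w))\big\rangle\,dw.\tag{2.5}$$

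The next lemma controls $Q$ independently of the additional regularity.

**Lemma 2.3.** *Let the data be regular and satisfy Assumption 2.1, the bounds (2.1) on $(0,T]$, and $[f]_\gamma\le1$. For $s\le t<T$ and $\rho=t-s+\|z\|_\infty^2$,*

$$|Q(t,\varphi)|\le C(T-t)^{\nu-1},\tag{2.6}$$

$$|Q(t,\varphi+I_{s,t}z)-Q(s,\varphi)|\le C(T-t)^{\nu-1}\Big(\rho^\alpha+\Big(\frac{\rho}{T-t}\Big)^{1/2}\Big).\tag{2.7}$$

*Proof.* By regularity, $M:=\sup_{t,\varphi}(T-t)^{1-\nu}|Q(t,\varphi)|$ is finite. Fix $(s,\varphi)$, put $\ell=T-s$, and choose an integer $n$ with $(n+1)\gamma\ge2$. For $0<\tau\le\ell/2$, let

$$e(\tau)=\ell^{\nu-1}\tau\,(M\tau^\alpha+\tau/\ell).$$

*Step 1: Reduction to finitely many moments.* Apply (2.5) on $[t,T]$, with initial curve $\psi+\eta$, to the Itô process that drives $X^{t,\psi}$. This yields

$$|u(t,\psi+\eta)-u(t,\psi)|\le|\eta(T)|^\gamma+CM\int_t^T(T-v)^{\nu-1}|\eta(v)|^r\,dv.\tag{2.8}$$

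Define the moments of a path $z$ on $[s,t]$ by

$$J_tz=\Big((t-s)^iz_t-i\int_s^t(w-s)^{i-1}z_w\,dw\Big)_{i=0}^n.$$

Suppose that $t=s+\tau$ and $J_tz=0$. Then $z_t=0$, and $z$ is orthogonal to polynomials of degree less than $n$. Taylor expansion of $K'$, together with (2.4), gives

$$|I_{s,t}z(v)|\le C\frac{\|z\|_\infty}{\sqrt\tau}\,\tau^Hg\Big(\frac{v-t}\tau\Big),\qquad g(x)=x^{H-1/2}\min(1,x^{-n-1}).$$

Insert this in (2.8). On $v\le(t+T)/2$, use $T-v\ge\ell/4$ and $g^r\in L^1(0,\infty)$. On $v\ge(t+T)/2$, both $g^r$ and $g^\gamma$ are at most $C(\tau/\ell)^2$. Hence, for $t=s+\tau$ and $J_tz=J_tz'$,

$$|u(t,\varphi+I_{s,t}z)-u(t,\varphi+I_{s,t}z')|\le Ce(\tau)\big(1+\|z-z'\|_\infty/\sqrt\tau\big).\tag{2.9}$$

For $y=(y_i)_{i=0}^n$, put $|y|_\tau=\sum_i\tau^{-i-1/2}|y_i|$. Then $|J_tz|_\tau\le C\|z\|_\infty/\sqrt\tau$ for $t\le s+\tau$. The map $J_{s+\tau}$ is a bijection on polynomial paths of degree at most $n$, because Legendre polynomials do not vanish at the endpoints. By scaling, its inverse $\Pi_\tau$ satisfies $\|\Pi_\tau y\|_\infty\le C\sqrt\tau|y|_\tau$.

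*Step 2: Gaussian approximation.* Let $d\zeta_w=\mu(\varphi(w))\,dw+\sigma(\varphi(w))\,dW_w$ and $\xi_{t,t'}=\big(\int_t^{t'}(w-s)^id\zeta_w\big)_{i=0}^n$. For $s\le t\le s+\tau$, define

$$U_\tau(t,y)=\mathbb Eu\big(s+\tau,\ \varphi+I_{s,s+\tau}\Pi_\tau(y+\xi_{t,s+\tau})\big).$$

Extend a given path $z$ on $[s,t]$ by $\tilde z_w=z_t+\zeta_w-\zeta_t$ for $w\ge t$. Then $J_{s+\tau}\tilde z=J_tz+\xi_{t,s+\tau}$. By (2.4) and (2.5), the quantities $u(t,\varphi+I_{s,t}z)$ and $\mathbb Eu(s+\tau,\varphi+I_{s,s+\tau}\tilde z)$ differ by at most

$$CM\ell^{\nu-1}\int_t^{s+\tau}\big(\|z\|_\infty(w-t)^{H-1/2}+\tau^H\big)^r\,dw.$$

Replacing $\tilde z$ by $\Pi_\tau J_{s+\tau}\tilde z$ and using (2.9), we obtain

$$|u(t,\varphi+I_{s,t}z)-U_\tau(t,J_tz)|\le Ce(\tau)\big(1+\|z\|_\infty/\sqrt\tau\big).\tag{2.10}$$

*Step 3: Dyadic decomposition.* Let $\delta\in(0,1/2]$ and $\tau_j=2^{-j}\delta\ell$. Put $V_0=U_{\tau_0}-f(\varphi(T))$ and $V_j=U_{\tau_j}-U_{\tau_{j-1}}$ for $j\ge1$. Since $\zeta$ has independent increments,

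$$V_j(t,y)=\mathbb EV_j(s+\tau_j,\,y+\xi_{t,s+\tau_j}).$$

Moreover, $|V_j(s+\tau_j,y)|\le Cb_j(1+|y|_{\tau_j})$, where $b_0=\ell^\nu$ and $b_j=e(\tau_j)$ for $j\ge1$. For $j\ge1$ this is (2.10) with $z=\Pi_{\tau_j}y$. For $j=0$ it follows from (2.4) and $|u(t,\psi)-f(\psi(T))|\le C(T-t)^\nu$.

Use the variables $\tau_j^{-i-1/2}y_i$ and $(t-s)/\tau_j\in[0,1/2]$. In these variables, the mean and covariance of $\xi_{t,s+\tau_j}$ are bounded and Lipschitz in time. The covariance is also bounded below, by ellipticity and the linear independence of monomials on $[1/2,1]$. Write $\iota_tx=((t-s)^ix)_{i=0}^n$ and $\mathcal DV(t,y)=(\nabla_x,\nabla_x^2)V(t,y+\iota_tx)|_{x=0}$. Differentiating the Gaussian density gives, for $t-s\le\tau_j/2$ and bounded $|y|_{\tau_j}$,

$$|\mathcal DV_j(s,0)|\le C\frac{b_j}{\tau_j},\qquad|\mathcal DV_j(t,y)-\mathcal DV_j(s,0)|\le C\frac{b_j}{\tau_j}\Big(\frac{t-s}{\tau_j}+|y|_{\tau_j}\Big).\tag{2.11}$$

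Thus $q=(q_1,q_2):=\sum_{j\ge0}\mathcal DV_j(s,0)$ converges, and, with $C$ independent of $\delta$,

$$|q|\le C\ell^{\nu-1}(\delta^{-1}+M\delta^\alpha).\tag{2.12}$$

*Step 4: Conclusion.* Let $0<\rho\le\tau_0/2$, $t-s+\|z\|_\infty^2\le\rho$ and $|x|^2\le\rho$. Choose $j_*$ with $2\rho\le\tau_{j_*}<4\rho$, and put

$$F(x)=u\big(t,\varphi+I_{s,t}z+K(\cdot-t)x\big),\qquad F_*(x)=U_{\tau_{j_*}}(t,J_tz+\iota_tx).$$

Estimate (2.10), applied to $z+x\mathbf 1_{\{t\}}$, gives $|F-F_*|\le Ce(\rho)$. Since $\alpha<1/2$, (2.11) gives

$$|(\nabla,\nabla^2)F_*(x)-q|\le C\sum_j\frac{b_j}{\tau_j}\min\big(1,\sqrt{\rho/\tau_j}\big)\le C_\delta\,\omega,\qquad\omega:=\ell^{\nu-1}\big(M\rho^\alpha+\sqrt{\rho/\ell}\big).$$

Consequently,

$$|F(x)-F(-x)-2q_1\cdot x|\le C_\delta\omega\sqrt\rho,\qquad|F(x)+F(-x)-2F(0)-x^\top q_2x|\le C_\delta\omega\rho.\tag{2.13}$$

Taking $t=s$, $z=0$ and $\rho=|x|^2\to0$ shows that $q=Q(s,\varphi)$. Hence (2.12) yields $M\le C(\delta^{-1}+M\delta^\alpha)$. Fixing $\delta$ small proves (2.6).

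If $\rho\le\delta(T-t)/2$, apply (2.13) a second time, with base point $(t,\varphi+I_{s,t}z)$ and the zero path. The function $F$ is the same, so subtraction gives (2.7). For larger $\rho$, (2.7) follows from (2.6). ∎

### 2.2. Fundamental weak convergence theorem

We consider any progressively measurable weak solution of

$$\bar X_t=X_0+\int_0^t\bar K(t,s)\mu(\bar X_s)\,ds+\int_0^t\bar K(t,s)\sigma(\bar X_s)\,dW_s,\tag{2.14}$$

where $\bar K$ is a deterministic kernel depending on $h$. Put $\Delta(t,s)=\bar K(t,s)-K(t-s)$.

**Assumption 2.4** (Consistency). For $t\le T$ and $2h\le\tau\le T$,

$$|\Lambda_\tau\Delta(t,s)|\le C\frac{h}{t-s}k_\tau(t-s)\quad(s\le t-2h),\qquad\int_{(t-2h)^+}^t|\Lambda_\tau\bar K(t,s)|^2ds\le C(h/\tau)^{2H}.$$

For the fractional kernel, this says that $|\Delta(t,s)|\le Ch(t-s)^{H-3/2}$ away from the diagonal, and that $\bar K$ has squared $L^2$ norm $O(h^{2H})$ near it.

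Splitting the integrals at $t-s=2h$ and $t-s=\tau$ gives

$$\int_0^t|\Delta|^2ds\le Ch^{2H},\qquad\int_0^t|\Lambda_\tau\Delta|\,ds\le C\Big(\frac h\tau\Big)^{H+1/2},\qquad\int_0^{(t-\tau)^+}|\Lambda_\tau\Delta|^2ds\le C\Big(\frac h\tau\Big)^2.\tag{2.15}$$

In the same way, for $2h\le\tau\le t$ and every matrix $B$, the bound

$$\Big|\Lambda_\tau\int_{t-\tau}^t\big(\bar K(t,s)B\bar K(t,s)^\top-K(t-s)BK(t-s)^\top\big)ds\,\Lambda_\tau\Big|\le C|B|\Big(\frac h\tau\Big)^\kappa\tag{2.16}$$

holds with $\kappa=2H$. We call $\bar K$ *variance consistent* if (2.16) holds with some $\kappa>2H$. Decreasing $\kappa$ if necessary, we fix it so that

$$2\alpha\le\kappa<\alpha+1/2,\tag{2.17}$$

with $\kappa>2\alpha$ whenever $r<1$ or $\bar K$ is variance consistent.

We first bound the weak error by conditional means of a residual.

**Proposition 2.5.** *Let Assumptions 2.1 and 2.2(i) hold. Let $Z$ be an Itô process, let $Y$ be given by (2.3), and put $R_t=A_t-A(Y_t)$. With $\tau_j=2^{-j}(T-t)$,*

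$$|\mathbb Ef(Y_T)-\mathbb Ef(X_T)|\le C[f]_\gamma\int_0^T(T-t)^{\nu-1}\sum_{j\ge0}(\tau_j^\alpha+2^{-j/2})\,\|\mathbb E_{(t-\tau_j)^+}R_t\|_2\,dt.\tag{2.18}$$

*Proof.* Assume $[f]_\gamma\le1$ and $Z_0=0$. Replace $K$ by $K(\cdot+\varepsilon)$, mollify $\mu,a,f$, and take the symmetric square root of the mollified $a$. These data are regular and satisfy the hypotheses of Lemma 2.3 uniformly in $\varepsilon$. Marking the corresponding objects by $\varepsilon$, we get from (2.5)

$$\mathbb Ef^\varepsilon(Y_T^\varepsilon)-u^\varepsilon(0,X_0)=\int_0^T\mathbb E\langle Q_t^\varepsilon,R_t^\varepsilon\rangle\,dt,\qquad Q_t^\varepsilon=Q^\varepsilon(t,X_0+I^\varepsilon_{0,t}Z).$$

We have $\sup_t\|R_t^\varepsilon-R_t\|_2\to0$. By (2.6), replacing $R^\varepsilon$ by $R$ therefore costs $o(1)$. Applied to the process driving $X$, for which $R=0$, this shows that $u^\varepsilon(0,X_0)\to\mathbb Ef(X_T)$.

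With $s_j=(t-\tau_j)^+$, write $Q^\varepsilon_t=Q^\varepsilon_{s_0}+\sum_{j\ge1}(Q^\varepsilon_{s_j}-Q^\varepsilon_{s_{j-1}})$. The $j$th term is $\mathcal F_{s_j}$-measurable. By Lemma 2.3 and the BDG inequality, its $L^2$ norm is at most $C(T-t)^{\nu-1}(\tau_j^\alpha+2^{-j/2})$. Condition $R_t$ on $\mathcal F_{s_j}$, apply the Cauchy–Schwarz inequality, and let $\varepsilon\to0$. ∎

The residual of (2.14) has size $h^\alpha$. The next lemma shows that its conditional means are much smaller.

**Lemma 2.6.** *Let Assumptions 2.2 and 2.4 hold. Let $Z$ be an Itô process with $a_s\ge\lambda_0I$ and*

$$\|\mu_t-\mu_s\|_p+\|\sigma_t-\sigma_s\|_p\le C_p(|t-s|+h)^\alpha\qquad\text{for all }p\ge2.\tag{2.19}$$

*Let $Y$ be given by (2.3), and put $\bar Y_t=X_0+\int_0^t\bar K(t,s)\,dZ_s$. If $0<\beta\le r$, $[\phi]_\beta\le1$ and $0<\tau\le t$, then*

$$\|\mathbb E_{t-\tau}[\phi(\bar Y_t)-\phi(Y_t)]\|_p\le Ch^{\beta H}\min(1,h/\tau)^{\kappa-\beta H}+Ch^{\alpha+\beta H},\tag{2.20}$$

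*where the last term carries a factor $L_h$ if $\kappa=\alpha+\beta H$.*

*Proof.* By (2.15), $\|\bar Y_t-Y_t\|_p\le Ch^H$. This settles the case $\tau<2n_0h$, where $n_0$ is a large constant chosen below. Otherwise, let $\tau_j=2^{-j}\tau$ and $v_j=t-\tau_j$ for $0\le j\le n$, where $n_0h\le\tau_n<2n_0h$.

Let $w\le v<t$, and freeze the coefficients of $Z$ from time $w$ on. Given $\mathcal F_v$, the resulting version of $Y_t$ is Gaussian, with mean and covariance

$$P(w,v)=\Big(X_0+\int_0^tK\mu_{s\wedge w}\,ds+\int_0^vK\sigma_{s\wedge w}\,dW_s,\ \int_v^tKa_wK^\top ds\Big),$$

where $K=K(t-s)$. Define $\bar P(w,v)$ in the same way from $\bar K$. Write $P_j=P(v_j,v_j)$ and $P_j'=P(v_{j-1},v_j)$, and likewise with bars.

Use the norm $|(x,\Sigma)|_j=|\Lambda_{\tau_j}x|+|\Lambda_{\tau_j}\Sigma\Lambda_{\tau_j}|$. By (2.2), (2.15), (2.16), (2.19) and the BDG inequality, the following bounds hold in every $L^p$:

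$$\begin{aligned}|\bar P_j-P_j|_j+|\bar P_j'-P_j'|_j&=O\big((h/\tau_j)^\kappa\big),\\|P_j-P_j'|_j+|\bar P_j-\bar P_j'|_j&=O(\tau_j^\alpha),\\|\bar P_j-P_j-\bar P_j'+P_j'|_j&=O\big(\tau_j^\alpha(h/\tau_j)^\kappa\big).\end{aligned}\tag{2.21}$$

For large $n_0$, (2.16) places all four points in the convex set $\{\frac{\lambda_0}2I\le\Lambda_{\tau_j}\Sigma\Lambda_{\tau_j}\le CI\}$.

Let $\Gamma(x,\Sigma)$ be the integral of $\phi$ against $\mathcal N(x,\Sigma)$. On this set, the first two derivatives of $\Gamma$, measured in $|\cdot|_j$, are at most $C\tau_j^{\beta H}$. To see this, differentiate the density, subtract the constant $\phi(x)$, and use $|G(\tau_j)^{1/2}|\le C\tau_j^H$.

Put $D_j=\Gamma(\bar P_j)-\Gamma(P_j)$. Then $\|D_0\|_p\le C\tau^{\beta H}(h/\tau)^\kappa$. The tower property gives $D_{j-1}=\mathbb E_{v_{j-1}}[\Gamma(\bar P_j')-\Gamma(P_j')]$. The mean value theorem and (2.21) therefore yield

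$$\|\mathbb E_{v_{j-1}}D_j-D_{j-1}\|_p\le C\tau_j^{\alpha+\beta H}(h/\tau_j)^\kappa.$$

Finally, Lemma A.2, applied on $[v_n,t]$ to each of the two kernels, gives

$$\|\mathbb E_{v_n}[\phi(\bar Y_t)-\phi(Y_t)]-D_n\|_p\le Ch^{\alpha+\beta H}.$$

Summing these estimates proves (2.20). ∎

**Theorem 2.7** (Fundamental weak convergence theorem). *Under Assumptions 2.1, 2.2 and 2.4, for $0<\gamma\le r$,*

$$|\mathbb Ef(\bar X_T)-\mathbb Ef(X_T)|\le C[f]_\gamma\,h^{(r+\gamma)H}.\tag{2.22}$$

*If $r=\gamma=1$ and $\bar K$ is not variance consistent, the right-hand side is to be multiplied by $L_h$.*

*Proof.* Let $[f]_\gamma\le1$, and take $\mu_s=\mu(\bar X_s)$ and $\sigma_s=\sigma(\bar X_s)$. Then $\bar Y=\bar X$ and $R_t=A(\bar X_t)-A(Y_t)$. Condition (2.19) follows from (2.3) and (2.15).

Suppose first that $\kappa>2\alpha$, and put $\vartheta(\tau)=\min(1,h/\tau)^{\kappa-\alpha}$. Lemma 2.6 with $\beta=r$ gives

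$$\|\mathbb E_{(t-\tau)^+}R_t\|_2\le Ch^\alpha\big(\vartheta(\tau)+\vartheta(t)+h^\alpha\big).$$

Since $\alpha<\kappa-\alpha<1/2$, we have $\sum_j\tau_j^\alpha\vartheta(\tau_j)\le Ch^\alpha$ and $\sum_j2^{-j/2}\vartheta(\tau_j)\le C\vartheta(T-t)$. Proposition 2.5 now gives

$$|\mathbb Ef(Y_T)-\mathbb Ef(X_T)|\le Ch^\alpha\int_0^T(T-t)^{\nu-1}\big(h^\alpha+\vartheta(T-t)+\vartheta(t)\big)dt\le Ch^{\alpha+\nu}.$$

Lemma 2.6 with $\phi=f$ and $\tau=t=T$ gives the same bound for $|\mathbb Ef(\bar X_T)-\mathbb Ef(Y_T)|$.

If $\kappa=2\alpha$, the same computation gives $C(h^{\alpha+\nu}+h^{2\alpha}L_h)$. This is $O(h^{\alpha+\nu})$ unless $\gamma=r$. ∎

**Remark 2.8.** No uniqueness for (1.1) was assumed. It follows from Proposition 2.5, which uses only part (i) of Assumption 2.2. Append the blocks $t^iI_m$, $0\le i\le n$, to $K$, and take $R=0$. Then the joint law of the integrals $\int_0^T(T-s)^i\,dZ_s$ is the same for all weak solutions. These integrals determine $Z$, and $Z$ determines $X$.

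## 3. Euler-type methods

An *Euler-type method* is (2.14) with $\bar K(t,s)=\bar K(\underline t,s)\mathbf 1_{\{s<\underline t\}}$. It is the explicit recursion

$$\bar X_{t_n}=X_0+\sum_{j<n}\int_{t_j}^{t_{j+1}}\bar K(t_n,s)\big(\mu(\bar X_{t_j})\,ds+\sigma(\bar X_{t_j})\,dW_s\big).\tag{3.1}$$

We consider four choices of $\bar K(t_n,s)$ for $s\in[t_j,t_{j+1})$:

- the *Euler–Maruyama* method uses $K(t_n-t_j)$;
- the *averaged* method uses $h^{-1}\int_{t_j}^{t_{j+1}}K(t_n-w)\,dw$;
- the *kernel-integrated* method uses $K(t_n-s)$;
- the *hybrid* method, modeled on [6], uses the exact kernel on the last few cells and averages elsewhere.

### 3.1. Terminal test functions

**Lemma 3.1.** *Under Assumption 2.2, these four methods satisfy Assumption 2.4. The kernel-integrated method is variance consistent.*

*Proof.* If $t-s\ge2h$, then $\bar K(t,s)$ is an average of values $K(x)$ with $|x-(t-s)|\le2h$ and $x\ge(t-s)/3$. The first condition follows from (2.2) and the mean value theorem. Since $k_\tau$ is nonincreasing, Jensen's inequality bounds the integral in the second condition by $C\int_0^{2h}k_\tau^2\le C(h/\tau)^{2H}$. For the kernel-integrated method, the left side of (2.16) is at most $C|B|\int_{\tau-h}^\tau k_\tau^2\le C|B|h/\tau$. ∎

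**Theorem 3.2.** *Under Assumptions 2.1 and 2.2, Theorem 2.7 applies to the four methods. If $K(t)=t^{H-1/2}I$, then also*

$$|\mathbb Ef(\bar X_T)-\mathbb Ef(X_T)|\le C\|f\|_\infty h^{rH}\qquad\text{for every bounded measurable }f.$$

*Proof.* Only the last bound remains. It suffices to treat smooth, compactly supported $f$ with $\|f\|_\infty\le1$. Let $f_\eta$ be the convolution of $f$ with $\mathcal N(0,\eta I)$, and put $\eta_0=h^{2H}$. Since $[f_{\eta_0}]_\gamma\le Ch^{-\gamma H}$, Theorem 2.7 with $\gamma=r/2$ bounds the error for $f_{\eta_0}$ by $Ch^{rH}$. Moreover, $f-f_{\eta_0}=-\frac12\int_0^{\eta_0}\phi_\eta\,d\eta$, where $\phi_\eta=\operatorname{tr}\nabla^2f_\eta$. It is therefore enough to prove

$$|\mathbb E\phi_\eta(X_T)|+|\mathbb E\phi_\eta(\bar X_T)|\le C\eta^{r/2-1},\qquad0<\eta\le\eta_0.$$

Repeat the freezing argument of Lemma 2.6 for each process separately, with $\phi=\phi_\eta$, $t=T$ and $\tau_j=\max(2^{-j}T,\tau_*)$, stopping when $\tau_n=\tau_*$. Take $\tau_*=\eta^{1/(2H)}$ for $X$ and $\tau_*=h$ for $\bar X$.

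The covariances at level $j$ are comparable to $\tau_j^{2H}I$. For $\bar X$ and $\tau_j\le n_0h$, the lower bound comes from the last cell. Moving the Laplacian onto the Gaussian density bounds $\Gamma$ and its first derivative by $C\tau_j^{-2H}$. Since $|P_j-P_j'|_j=O(\tau_j^\alpha)$, we obtain

$$|\mathbb E\Gamma(P_n)|\le C+C\sum_{j\le n}\tau_j^{\alpha-2H}\le C\tau_*^{\alpha-2H}\le C\eta^{r/2-1}.$$

For $\bar X$, freezing on the last cell is exact. For $X$, Lemma A.2 with $\beta=1$ bounds the remaining error by $C\eta^{-3/2}\tau_*^{H+\alpha}=C\eta^{r/2-1}$. ∎

### 3.2. Path-dependent test functions

In this subsection $r=1$. For $\theta\in[0,1]$, let $X^\theta$ solve

$$X_t^\theta=X_0+\int_0^tK(t-s)\,dZ_s,\qquad dZ_s=\mu_s\,ds+\sigma_s\,dW_s,\tag{3.2}$$

where $\sigma_s=(1-\theta)\sigma(X_s^\theta)+\theta\sigma(X^\theta_{\underline s})$, and $\mu_s$ is defined likewise. Then $X^0=X$, and $X^1$ is the continuous-time version of the kernel-integrated method: $X^1_{t_n}=\bar X_{t_n}$.

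Replacing $\sigma$ by $a^{1/2}$ changes neither of these two laws. After mollifying and using Lipschitz stability, we may thus assume that $\mu,\sigma$ are smooth with bounded derivatives and that $\sigma=\sigma^\top\ge\sqrt{\lambda_0}I$. The constants below involve only first derivatives. Then $a_s\ge\lambda_0I$, and (2.19) holds with $\alpha=H$.

Fix $\theta$, and write $\|U\|_{p,*}=\sup_t\|U_t\|_p$. Let $d\mathcal L_s[U]$ be the linearization of $dZ_s$ with respect to $X^\theta$ in the direction $U$. Its coefficients are bounded linear functions of $(U_s,U_{\underline s})$. For an adapted process $g$, let $\mathcal Sg$ be the solution of

$$U_t=g_t+\int_0^tK(t-s)\,d\mathcal L_s[U].$$

The BDG and Gronwall inequalities give $\|\mathcal Sg\|_{p,*}\le C\|g\|_{p,*}$. For an adapted matrix process $\varrho$ and an adapted vector process $y$, put

$$\mathcal U[\varrho]=\mathcal S\Big(\int_0^\cdot K(\cdot-s)\sigma_s\varrho_s\,dW_s\Big),\qquad\mathcal V[y]=\mathcal S\Big(\int_0^\cdot K(\cdot-s)\sigma_sy_s\,ds\Big).$$

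Let $D$ be the Malliavin derivative [23], and let $\langle\cdot,\cdot\rangle$ here denote the product in $L^2(dt)$. Differentiating (3.2) gives $\langle DX_t^\theta,y\rangle=\mathcal V_t[y]$ and

$$\partial_\theta X^\theta=\mathcal S\Big(\int_0^\cdot K(\cdot-s)\rho_s\,ds\Big)+\mathcal U[\varrho^0],\tag{3.3}$$

where

$$\rho_s=\mu(X^\theta_{\underline s})-\mu(X_s^\theta),\qquad\varrho_s^0=\sigma_s^{-1}\big(\sigma(X^\theta_{\underline s})-\sigma(X^\theta_s)\big).$$

Both processes have size $h^H$. We set them to zero outside $[0,T]$ and take $W$ to be defined on $[0,\infty)$.

**Lemma 3.3.** *For $v<t$ and $p\ge2$,*

$$\Big\|\int_v^t\rho_s\,ds\Big\|_p+\Big\|\int_v^t\varrho^0_s\,ds\Big\|_p\le Ch^{2H}L_h\,(t-v)^{1-H}.$$

*Proof.* By Lemmas 2.6 and 3.1, for Lipschitz $\phi$ and $0\le v<s\le T$,

$$\|\mathbb E_v[\phi(X^\theta_{\underline s})-\phi(X^\theta_s)]\|_p\le C[\phi]_1h^{2H}(s-v)^{-H}.\tag{3.4}$$

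To include the factor $\sigma_s^{-1}$, let $s_j=s-2^{-j}(s-v)$, and stop at the first $n$ with $s-s_n\le h$. Write

$$\sigma_s^{-1}=\sigma_v^{-1}+\sum_{j=1}^n(\sigma_{s_j}^{-1}-\sigma_{s_{j-1}}^{-1})+(\sigma_s^{-1}-\sigma_{s_n}^{-1}).$$

The $j$th summand is $\mathcal F_{s_j}$-measurable and of size $(s-s_j)^H$. By (3.4) at time $s_j$, it contributes $O(h^{2H})$ to $\mathbb E_v\varrho^0_s$. The last term also contributes $O(h^{2H})$, by Hölder's inequality. Thus $\|\mathbb E_v\varrho_s^0\|_p\le Ch^{2H}L_h(s-v)^{-H}$. Now apply Lemma A.3. ∎

The next lemma replaces an integrand by its delayed block average. Let $\tau\le T$ be a multiple of $h$, and let $B_i=[i\tau,(i+1)\tau)$. For a bounded progressively measurable $\varrho$, put

$$\bar\varrho_i=\frac1\tau\int_{B_i}\varrho_s\,ds,\qquad\mathcal T_\tau\varrho=\sum_{i\ge0}\bar\varrho_i^\top\mathbf 1_{B_{i+1}}.$$

Call a process $V$ *divergence-free* if $\mathbb E\langle DF,V\rangle=0$ for all $F\in\bigcap_p\mathbb D^{1,p}$.

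**Lemma 3.4.** *There is a divergence-free $V$ such that, for all $p\ge2$,*

$$\big\|\mathcal U[\varrho]-\langle DX^\theta,V\rangle-\mathcal U[\mathcal T_\tau\varrho]\big\|_{p,*}\le C\tau^H\|\varrho\|_{2p,*}.$$

*Proof.* Let $v_i=\int_{B_i}\varrho\,dW$ and $\chi_i=\int_{B_{i+1}}dW$. Define

$$V_i=\tau^{-1}\big(v_i\mathbf 1_{B_{i+1}}-\mathbf 1_{B_i}\varrho^\top\chi_i\big),\qquad V=\sum_{i\tau<T}V_i.$$

We use the duality $\mathbb E\langle DF,y\rangle=\mathbb E[F\int y\cdot dW]$ for adapted $y$. It gives $\mathbb E\langle DF,v_i\mathbf 1_{B_{i+1}}\rangle=\mathbb E[F\,v_i\cdot\chi_i]$. Apply it also to $F\chi_i^l$ and $y=\mathbf 1_{B_i}\varrho^\top\mathbf e_l$, where $(\mathbf e_l)$ is the standard basis. Since $D\chi_i$ vanishes on $B_i$, summing over $l$ gives $\mathbb E\langle DF,\mathbf 1_{B_i}\varrho^\top\chi_i\rangle=\mathbb E[F\,v_i\cdot\chi_i]$.

The two terms of $V_i$ thus cancel in expectation. We may also multiply $\varrho\mathbf 1_{B_i}$ by any bounded $\mathcal F_{i\tau}$-measurable variable, so

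$$\mathbb E_{i\tau}\langle DF,V_i\rangle=0.\tag{3.5}$$

In particular, $V$ is divergence-free.

By linearity, assume $\|\varrho\|_{2p,*}=1$. The process to be estimated is $\sum_iE^i$, where

$$E^i=\mathcal U[\varrho\mathbf 1_{B_i}]-\mathcal V[\tau^{-1}v_i\mathbf 1_{B_{i+1}}]+\sum_l\chi_i^l\,\mathcal V[\tau^{-1}\mathbf 1_{B_i}\varrho^\top\mathbf e_l]-\mathcal U[\bar\varrho_i^\top\mathbf 1_{B_{i+1}}].$$

Each of the four terms vanishes before $i\tau$ and has $\|\cdot\|_{p,*}$ norm at most $C\tau^H$. This follows from the bound on $\mathcal S$, because $v_i$ and $\chi_i$ have size $\sqrt\tau$.

Write $E_t^i=\int_0^tK(t-s)\,dz_s^i$, where $z^i$ is the corresponding variation of $Z$ and the factors $\chi_i^l$ are kept outside the Itô integrals. Put $b_i=(i+2)\tau$. If $b_i\le T$, we claim that

$$\sup_{s\le b_i}\|z_s^i\|_p\le C\sqrt\tau,\qquad\|z^i_{b_i}\|_p\le C\tau^{H+1/2},\qquad\|\mathbb E_{i\tau}z^i_{b_i}\|_p\le C\tau^{H+1}.\tag{3.6}$$

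Up to time $b_i$, the forcing terms contribute $O(\sqrt\tau)$ to $z^i$, and the terms containing $\mathcal L$ contribute $O(\tau^{H+1/2})$. This proves the first bound. Replacing $\sigma_s$ by $\sigma_{i\tau}$ in the forcing terms costs $O(\tau^{H+1/2})$. After that replacement, their sum at time $b_i$ is

$$\sigma_{i\tau}\big(v_i-v_i+\bar\varrho_i^\top\chi_i-\bar\varrho_i^\top\chi_i\big)=0.$$

This proves the second bound. For the third, the two middle terms of $E^i$ contribute $-\langle DZ_{b_i},V_i\rangle$, whose conditional mean is zero by (3.5). In the two outer terms, only the drift part of $\mathcal L$ has a nonzero conditional mean, and it is $O(\tau^{H+1})$.

At any time $t$, at most two indices satisfy $i\tau\le t<b_i$. It therefore remains to estimate $\hat E_t=\sum_iE_t^i\mathbf 1_{\{t\ge b_i\}}$. This process is adapted. Since each $b_i$ is a grid point,

$$\hat E=\mathcal S\hat g,\qquad\hat g_t=\sum_{b_i\le t}\int_{i\tau}^{b_i}K(t-s)\,dz_s^i.$$

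The summand with $t-\tau<b_i\le t$ is $O(\tau^H)$, by the estimates used for $E^i$. Every other summand equals

$$K(t-b_i)z^i_{b_i}+\int_{i\tau}^{b_i}K'(t-s)z_s^i\,ds.$$

By (3.6), these integrals sum to at most $C\tau^{3/2}\sum_{k\ge1}(k\tau)^{H-3/2}\le C\tau^H$ in $L^p$. The variables $z^i_{b_i}-\mathbb E_{i\tau}z^i_{b_i}$ are martingale differences along even $i$, and also along odd $i$. By the BDG inequality and (3.6), the boundary terms therefore contribute at most

$$C\tau^H\Big(\tau\sum_{b_i\le t-\tau}|K(t-b_i)|^2\Big)^{1/2}+C\tau^{H+1}\sum_{b_i\le t-\tau}|K(t-b_i)|\le C\tau^H.$$

Hence $\|\hat E\|_{p,*}\le C\tau^H$. ∎

**Theorem 3.5.** *Let Assumptions 2.1 and 2.2 hold with $r=1$, and let $X^1$ be the continuous-time kernel-integrated Euler approximation. For every $\varepsilon>0$ and every $\Psi:C([0,T];\mathbb R^d)\to\mathbb R$ that is $1$-Lipschitz in the supremum norm,*

$$|\mathbb E\Psi(X^1)-\mathbb E\Psi(X)|\le C_\varepsilon h^{2H-\varepsilon}.$$

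*Equivalently, the two processes can be coupled so that $\mathbb E\sup_t|X_t^1-X_t|\le C_\varepsilon h^{2H-\varepsilon}$.*

*Proof.* By approximation, assume that $\Psi$ is a smooth function of finitely many values of the path. Put $\tau_j=2^jh$ and $\varrho^{j+1}=\mathcal T_{\tau_j}\varrho^j$, and choose $n$ with $T/2<\tau_n\le T$.

By induction, the value of $\varrho^{j+1}$ on a block of length $\tau_j$ is, up to transposition, the average of $\varrho^0$ over that block shifted back by $\tau_0+\dots+\tau_j$. Lemma 3.3 gives

$$\|\varrho^j\|_{p,*}\le Ch^{2H}L_h\,\tau_j^{-H},\qquad0\le j\le n.$$

Apply Lemma 3.4 at the scales $\tau_0,\dots,\tau_{n-1}$. Each application costs $Ch^{2H}L_h$, and the final term $\mathcal U[\varrho^n]$ satisfies the same bound. So does the first term of (3.3), by Lemma 3.3 and

$$\int_0^tK(t-s)\rho_s\,ds=K(t)\int_0^t\rho_w\,dw-\int_0^tK'(t-s)\int_s^t\rho_w\,dw\,ds.$$

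Thus

$$\partial_\theta X^\theta=\langle DX^\theta,V\rangle+E,\qquad\|E\|_{p,*}\le C_ph^{2H}L_h^2,$$

with $V$ divergence-free.

The process $E$ starts at zero and is a sum of $O(h^{-1})$ terms of the forms above. Estimating them separately gives the crude bound $\|E_t-E_s\|_p\le C_ph^{-2}|t-s|^H$. Interpolating between the two bounds, for $\eta\in(0,1)$,

$$\|E_t-E_s\|_p\le C_p(h^{2H}L_h^2)^{1-\eta}h^{-2\eta}|t-s|^{\eta H}.$$

Take $\eta$ small and $p>1/(\eta H)$. Kolmogorov's theorem gives $\mathbb E\sup_t|E_t|\le C_\varepsilon h^{2H-\varepsilon}$. Since $\mathbb E\langle D[\Psi(X^\theta)],V\rangle=0$, the chain rule yields

$$\Big|\frac d{d\theta}\mathbb E\Psi(X^\theta)\Big|\le\mathbb E\sup_t|E_t|.$$

Integrating over $\theta$ proves the first claim. The second follows by Kantorovich–Rubinstein duality. ∎

In particular, the bound holds for Lipschitz lookback and Asian payoffs computed from the grid values, with a constant independent of the number of monitoring dates.

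## 4. Multifactor approximation

Let $K(t)=t^{H-1/2}I$. Multifactor approximations replace $K$ by a sum of exponentials [2]. For Lipschitz coefficients, strong errors of order $e^{-c\sqrt n}$ with $n$ factors were obtained in [5].

We use the following result of Beylkin and Monzón [7]. For $b>0$ and $\delta,\epsilon\in(0,1/e]$, the function $t^{-b}$ can be approximated on $[\delta,1]$, with relative error $\epsilon$, by a sum of $O(\log\epsilon^{-1}(\log\epsilon^{-1}+\log\delta^{-1}))$ decaying exponentials. After rescaling, there is thus $S(t)=\sum_{i=1}^nc_ie^{-x_it}$ with $n\le CL_h^2$ and

$$|S(t)-t^{H-1/2}|\le(h/T)\,t^{H-1/2},\qquad h\le t\le2T.\tag{4.1}$$

With $\bar K(t,s)=S(t-s+h)I$, equation (2.14) becomes the finite-dimensional system

$$\bar X_t=X_0+\sum_{i=1}^nc_ie^{-x_ih}O_t^i,\qquad dO_t^i=\big(\mu(\bar X_t)-x_iO_t^i\big)dt+\sigma(\bar X_t)\,dW_t,\qquad O_0^i=0.\tag{4.2}$$

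It has a weak solution because its coefficients are continuous with linear growth.

**Theorem 4.1.** *Under Assumption 2.1, Theorem 2.7 applies to (4.2). In particular, for all $0<\gamma\le r\le1$, a weak error of at most $C[f]_\gamma e^{-c\sqrt n}$ is attained with at most $n$ factors.*

*Proof.* By (4.1) and the mean value theorem, $|\Delta(t,s)|\le Ch(t-s)^{H-3/2}$ and $|\bar K|\le Ch^{H-1/2}$. Hence Assumption 2.4 holds. Choose $L_h$ to be a small multiple of $\sqrt n$. ∎

## 5. Optimality of the convergence rates

Let $d=m=1$, $K(t)=t^{H-1/2}$, $X_0=0$ and $\mu=0$. Consider

$$a_\lambda(x)=1+\lambda^{-r}\cos(\lambda x),\qquad\sigma=\sqrt{a_\lambda}.$$

For large $\lambda$, Assumption 2.1 holds with constants independent of $\lambda$. Fix any Euler-type method that satisfies Assumption 2.4.

Let $(U,k(t,s))$ stand for either $(X,K(t-s))$ or $(\bar X,\bar K(t,s))$, with $k(t,s)=0$ for $s\ge t$. Define

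$$S(t,s)=\int_s^tk(t,w)^2dw,\qquad V(t,s)=\int_0^t(k(t,w)-k(s,w))^2dw,$$

$$q_\lambda(t)=\frac{\lambda^2}4\int_0^tk(t,s)^2e^{-\lambda^2V(t,s)/2}\,ds.$$

By (2.15) and (2.16),

$$S(t,s)\le V(t,s)\le C(t-s+h)^{2H},\qquad S(t,s)\ge c(t-s)^{2H}\quad\text{if }t-s\ge n_0h.\tag{5.1}$$

In particular, $q_\lambda\le1/2$. With $\Theta_s=\int_0^sk(t,w)\sigma(U_w)\,dW_w$, Itô's formula gives, for $\xi\in\mathbb R$ and $v\le t$,

$$\begin{aligned}\mathbb E_v\cos(\xi U_t)={}&\cos(\xi\Theta_v)e^{-\xi^2S(t,v)/2}\\&-\lambda^{-r}\int_v^t\frac{\xi^2}2k(t,s)^2e^{-\xi^2S(t,s)/2}\,\mathbb E_v[\cos(\xi\Theta_s)\cos(\lambda U_s)]\,ds.\end{aligned}\tag{5.2}$$

**Lemma 5.1.** *Fix $\bar\lambda\ge1$, and put $\tau=hL_h^{1/H}$. As $h\to0$, uniformly in $1\le\lambda h^H\le\bar\lambda$ and $t\in[\tau,T]$,*

$$\|\mathbb E_{t-\tau}\cos(\lambda U_t)+\lambda^{-r}q_\lambda(t)\|_1=o(\lambda^{-r}).$$

*Proof.* Use (5.2) with $\xi=\lambda$ and $v=t-\tau$. The first term is $O(e^{-cL_h^2})$.

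Fix $B\ge n_0$. By (5.1), the range $t-s\ge Bh$ contributes at most $e^{-cB^{2H}}$ both to the integral in (5.2) and to $q_\lambda(t)$. On the remaining range, $\lambda^2\int k(t,s)^2ds$ is bounded independently of $h$.

Let $\tilde U$ and $\tilde\Theta$ be obtained by replacing $\sigma(U_w)$ by $1$ for $w\ge v$. This changes $\lambda U_s$ and $\lambda\Theta_s$ by $O(\lambda^{1-r}\tau^H)=o(1)$ in $L^2$. Moreover,

$$e^{-\lambda^2S(t,s)/2}\,\mathbb E_v[\cos(\lambda\tilde\Theta_s)\cos(\lambda\tilde U_s)]=\tfrac12\mathbb E_v\cos\big(\lambda(\tilde U_t+\tilde U_s)\big)+\tfrac12\mathbb E_v\cos\big(\lambda(\tilde U_t-\tilde U_s)\big).$$

Let $t-s\le Bh$. Given $\mathcal F_v$, the variable $\tilde U_t+\tilde U_s$ is Gaussian with variance at least $c\tau^{2H}$, by (5.1). So the first term is $o(1)$. For the second, Assumption 2.4 gives

$$\int_0^v(k(t,w)-k(s,w))^2dw\le C_Bh^2\tau^{2H-2}=o(\lambda^{-2}).$$

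Thus $\lambda(\tilde U_t-\tilde U_s)$ has conditional mean $o(1)$ in $L^2$ and conditional variance $\lambda^2V(t,s)+o(1)$. The second term is therefore $\frac12e^{-\lambda^2V(t,s)/2}+o(1)$ in $L^1$. Let $h\to0$, and then $B\to\infty$. ∎

**Theorem 5.2** (Order barrier). *For every Euler-type method satisfying Assumption 2.4, there is $c>0$ with the following property. For each sufficiently small $h$, there is $\lambda\in[h^{-H},h^{-H}/c]$ such that:*

*(a) for $a=a_\lambda$, $\ |\mathbb E\cos(\lambda\bar X_T)-\mathbb E\cos(\lambda X_T)|\ge ch^{rH}$;*

*(b) for at least one of $a=a_\lambda$ and $a\equiv1$, $\ |\mathbb E\cos\bar X_T-\mathbb E\cos X_T|\ge ch^{2rH}$.*

*Proof.* Write $q_\lambda$ for the exact equation and $\bar q_\lambda$ for the method. For the exact kernel, $V(t,s)\le C(t-s)^{2H}$. Integrating over $t-s\le\lambda^{-1/H}$ gives $q_\lambda(t)\ge c_0>0$ whenever $t\ge h$ and $\lambda\ge h^{-H}$.

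For the method, $V(t,s)\ge S(t,\underline s)$. With $S_j=S(t,\underline t-jh)$, it follows that $\bar q_\lambda(t)\le\frac14\sum_{j\ge1}\lambda^2S_je^{-\lambda^2S_j/2}$. Put $\lambda_n=2^nh^{-H}$. By (5.1),

$$\sum_{n\ge0}\bar q_{\lambda_n}(t)\le C\sum_{j\ge1}e^{-h^{-2H}S_j/4}\le C_1.$$

Let $\pi(dt)=K(T-t)^2dt/G(T)$. By the pigeonhole principle, some $\lambda=\lambda_n$ with $n\le\lceil4C_1/c_0\rceil$ satisfies

$$\bar q_\lambda(T)+\int\bar q_\lambda\,d\pi\le c_0/2.\tag{5.3}$$

Lemma 5.1 at $t=T$ now proves (a).

For (b), use (5.2) with $\xi=1$, $v=0$ and $t=T$, and let $\tau$ be as in Lemma 5.1. Discard the range $s<\tau$, and replace $\Theta_s$ by $\Theta_{s-\tau}$. This changes the integral by at most

$$C\Big(\tau+\tau^{3H}+\sqrt\tau\int_\tau^Tx^{3H-3/2}\,dx\Big)=o(h^H)=o(\lambda^{-r}).$$

Condition on $\mathcal F_{s-\tau}$ and apply Lemma 5.1. Uniformly in $s$, we have $e^{-S(T,s)/2}\,\mathbb E\cos\Theta_{s-\tau}\to e^{-G(T)/2}$. Also $k(T,\cdot)^2\to K(T-\cdot)^2$ in $L^1$. Hence, for either process and its function $q_\lambda$,

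$$\mathbb E\cos U_T=e^{-S(T,0)/2}+\tfrac12\lambda^{-2r}G(T)e^{-G(T)/2}\Big(\int q_\lambda\,d\pi+o(1)\Big).$$

The first term is the value of $\mathbb E\cos U_T$ when $a\equiv1$. By (5.3), the signed weak errors for $a_\lambda$ and for $a\equiv1$ differ by at least $c\lambda^{-2r}$. This proves (b). ∎

**Remark 5.3.** Part (a) shows that the total variation rate of Theorem 3.2 is optimal. Since $[\lambda^{-\gamma}\cos(\lambda\,\cdot)]_\gamma\le2$, it also shows that the exponent $(r+\gamma)H$ is optimal. Part (b) shows that even an analytic test function cannot raise the order above $2rH$. With $r=1$, it shows that the exponent in Theorem 3.5 cannot exceed $2H$. These are worst-case statements over the coefficient class, and a particular equation may converge faster.

## Appendix A. Auxiliary lemmas

The first lemma is a form of the functional Itô formula [9, 25]. We prove it by Taylor expansion and telescoping, as in [11].

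**Lemma A.1.** *For regular data, $Q$ is bounded and (2.5) holds.*

*Proof.* The derivatives of $X^{t,\varphi}$ in $\varphi$ solve linear SVIEs with bounded kernels. By the BDG and Gronwall inequalities, they are bounded in every $L^p$, uniformly over directions of supremum norm one. They and the solution change by $O(|t-t'|^{1/2})$ when the initial time is moved to $t'$. Hence $u(t,\cdot)$ has three bounded derivatives, and $Q$ is bounded, Lipschitz in $\varphi$ and $\frac12$-Hölder in $t$.

For an Itô process with $Z_w=0$, we have $I_{w,w+\delta}Z=K(\cdot-w-\delta)Z_{w+\delta}+O(\delta\|Z\|_\infty)$. Taylor's formula gives, for $\mathcal F_w$-measurable $\psi$,

$$\mathbb E_wu(w+\delta,\psi+I_{w,w+\delta}Z)=u(w+\delta,\psi)+\Big\langle Q(w+\delta,\psi),\ \mathbb E_w\int_w^{w+\delta}A_v\,dv\Big\rangle+O(\delta^{3/2}).$$

For the process driving $X^{w,\psi}$, the left side equals $u(w,\psi)$ by the flow property, and $A_v=A(\psi(v))+O(\delta^{1/2})$ in $L^2$. Subtract this identity from the one for the increment of the given process, with $\psi=\varphi^w$. Sum over a partition of $[s,t]$, and let $\delta\to0$. ∎

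**Lemma A.2.** *Let $k\in L^2([v,t];\mathbb R^{d\times m})$ be deterministic, let $y$ be $\mathcal F_v$-measurable, and let $Z$ be an Itô process with $a_v\ge\lambda_0I$. Put $U=y+\int_v^tk\,dZ$, and let $U'$ be the same variable with the coefficients frozen at time $v$. For $0<\beta\le1$,*

$$\|\mathbb E_v[\phi(U)-\phi(U')]\|_p\le C[\phi]_\beta\,\|k\|_{L^2}^\beta\sup_{v\le s\le t}\|A_s-A_v\|_p.$$

*Proof.* Assume $[\phi]_\beta\le1$, and put $S_s=\varepsilon I+\int_s^tkk^\top dw$. Let $\psi(s,x)$ be the integral of $\phi$ against the Gaussian law with mean $x+\int_s^tk\mu_v\,dw$ and covariance $\lambda_0\varepsilon I+\int_s^tka_vk^\top dw$. This covariance dominates $\lambda_0S_s$. Thus $\psi(s,\cdot)$ is the convolution of $\mathcal N(0,\lambda_0S_s)$ with a function of $\beta$-Hölder seminorm at most one.

Work in an eigenbasis of $S_s$, with eigenvalues $\ell_i$. A derivative of the Gaussian density that involves the $i$th coordinate has zero integral in that coordinate. We may therefore subtract from the integrand its value with that coordinate set to zero. This gives

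$$|\partial_i\psi|\le C\ell_i^{(\beta-1)/2},\qquad|\partial_i\partial_j\psi|\le C\frac{\min(\ell_i,\ell_j)^{\beta/2}}{\sqrt{\ell_i\ell_j}}\le C(\ell_i\ell_j)^{\beta/4-1/2}.$$

Consequently,

$$|k^\top\nabla\psi|^2\le C\operatorname{tr}(S_s^{\beta-1}kk^\top),\qquad|k^\top\nabla^2\psi\,k|\le C\operatorname{tr}(S_s^{\beta/2-1}kk^\top).$$

For $b>0$, we have $\frac d{ds}\operatorname{tr}S_s^b=-b\operatorname{tr}(S_s^{b-1}kk^\top)$, so $\int_v^t\operatorname{tr}(S_s^{b-1}kk^\top)\,ds\le b^{-1}\operatorname{tr}S_v^b$.

By Itô's formula, the drift of $\psi(s,y+\int_v^sk\,dZ)$ is $\langle(k^\top\nabla\psi,k^\top\nabla^2\psi\,k),A_s-A_v\rangle$. Integrate the deterministic bounds above, using the Cauchy–Schwarz inequality for the gradient term, and let $\varepsilon\to0$. ∎

The last lemma is a special case of Lê's stochastic sewing lemma [20].

**Lemma A.3.** *Let $p\ge2$, and let $y$ be bounded and progressively measurable with $\|\mathbb E_vy_s\|_p\le\eta(s-v)^{-H}$ for all $v<s$. Then $\|\int_v^ty_s\,ds\|_p\le C\eta(t-v)^{1-H}$.*

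*Proof.* Divide $[v,t]$ into $2^n$ equal intervals $J$, and put $\Sigma_n=\sum_J\mathbb E_{\min J}\int_Jy_s\,ds$. Then $\|\Sigma_0\|_p\le C\eta(t-v)^{1-H}$. The difference $\Sigma_{n+1}-\Sigma_n$ is a sum of $2^n$ martingale differences, each of norm at most $C\eta(2^{-n}(t-v))^{1-H}$. By the BDG inequality, its norm is at most $C\eta(t-v)^{1-H}2^{-n(1/2-H)}$, which is summable. The same inequality and the boundedness of $y$ show that $\Sigma_n\to\int_v^ty_s\,ds$ in $L^p$. ∎
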